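\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\def\co{\colon\thinspace}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tSL}{\widetilde{\mathrm{SL}}_2}
\newcommand{\tE}{\widetilde{\mathrm{E}}_2}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tx}{\widetilde{x}_0}
\newcommand{\oom}{\overline{\omega}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
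\newcommand{\N}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Space of Taut Contact Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize \tableofcontents}

\vspace{1cm}

The starting point of this paper\footnote{{\it 2020 MSC:} 53D35 (Primary);
58D27, 57K33, 57S05, 32G15 (Secondary)} is the work of Geiges and
Gonzalo~\cite{gego02} on the Teichm\"uller and moduli spaces of taut contact
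circles on closed $3$-manifolds. These spaces are finite-dimensional quotients
of an infinite-dimensional space of differential forms.

Here we determine the infinite-dimensional space itself, up to homeomorphism,
for every closed $3$-manifold. If the fundamental group is infinite, it is the
product of Teichm\"uller space with a circle and a Hilbert space. If the
fundamental group is finite, it has at most two components, each the product
of $\SO(3)$ and a Hilbert space. Along the way, the algebraic description of
the deformation spaces is shown to respect the $C^{\infty}$-topology, and it
is extended to the spherical manifolds. Finally we prove that the space of all
contact circles, taut or not, retracts onto the space of taut ones.

\section{Definitions and known results}

This section fixes notation and states the results on which we build.
Throughout, $M$ is a closed, connected, orientable $3$-manifold, and $\pi$ is
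the deck group of its universal covering $\tM\to M$. Spaces of forms and maps
carry the topology of $C^{\infty}$-convergence on compact sets, and quotients
carry the quotient topology. Statement numbers in~\cite{gego02} refer to the
arXiv version.

\begin{defn}
A complex $1$-form $\omega=\omega_1+i\omega_2$ is a {\bf contact circle} if
$\re(e^{is}\omega)$ is a contact form for every $s\in\bR$. It is {\bf taut} if
in addition $\omega\wedge d\omega=0$. A taut contact circle is a
$K$-{\bf Cartan structure} if there is a real $1$-form $\omega_3$ with
\[ d\omega=i\omega_3\wedge\omega,\qquad d\omega_3=K\omega_1\wedge\omega_2.\]
We write $\Y(M)$ for the space of contact circles on $M$, and $\X(M)$ for the
closed subspace of taut ones.
\end{defn}

Thus $\omega\in\X(M)$ if and only if $\omega\wedge d\omega=0$ and
$\re(\oom\wedge d\omega)$ has no zeros. Every contact circle orients $M$ by
$\omega_1\wedge d\omega_1$. The forms $e^v\omega$, with $v$ in the space
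$C^{\infty}(M)$ of real functions, make up the {\bf conformal class}
of~$\omega$. Allowing also the {\bf rotations} $\omega\mapsto e^{is}\omega$,
$s\in\bR$, gives the {\bf homothety class}. Let $\C(M)$ be the space of
homothety classes in $\X(M)$. The {\bf Teichm\"uller space} and the
{\bf moduli space} are
\[ \T(M)=\C(M)/\Diff_0(M),\qquad \M(M)=\C(M)/\Diff(M).\]

By~\cite{gego95}, the space $\X(M)$ is non-empty exactly when $M$ is a
left-quotient $\Gamma\backslash\G$, where $\G$ is $\SU(2)$, the universal
cover $\tSL$ of $\PSL_2\bR$, or the universal cover $\tE$ of the group
$\mathrm{E}_2$ of orientation preserving Euclidean motions of the plane. From
now on $M$ is such a quotient. It is spherical in the first case and
aspherical in the other two.

For $\G=\tSL$ put $K=-1$, and for $\G=\tE$ put $K=0$. Fix a left-invariant
$K$-Cartan structure $\alpha=\alpha_1+i\alpha_2$ on $\G$, with third form
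$\alpha_3$ and dual frame $e_1,e_2,e_3$. The centre of $\G$ is
$\exp(2\pi\bZ e_3)$. Let $\K\subset\X(M)$ be the space of $K$-Cartan
structures, and let $\R$ be the {\bf Weil space} of injective homomorphisms
$\pi\to\G$ with discrete, cocompact image. For $K=0$ we include in these
definitions the condition that $M$ has volume~$1$ with respect to
$\omega_1\wedge d\omega_1$, resp.\ that the image has covolume~$1$ with respect
to $\alpha_1\wedge d\alpha_1$. This replaces the division by scalings
in~\cite{gego02}. Set $\T^{\alg}(M)=\Inn(\G)\backslash\R$.

\begin{thm}[{\cite[Prop.~3.5, Lemmas 3.7 and 3.9, Thm.~2.6]{gego02}}]
\label{thm:old-a}
Let $M$ be aspherical.

{\rm (a)} Each conformal class in $\X(M)$ meets $\K$ exactly once.

{\rm (b)} For $\omega\in\K$ there is a diffeomorphism $F\co\tM\to\G$ with
$F^*\alpha_j=\omega_j$, $j=1,2,3$, unique up to left translations. It satisfies
$F(ux)=\rho(u)F(x)$, $u\in\pi$, for some $\rho\in\R$, the {\bf holonomy}.
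Every $\rho\in\R$ occurs in this way.

{\rm (c)} Holonomy induces bijections $\T(M)\to\T^{\alg}(M)$ and
$\M(M)\to\T^{\alg}(M)/\Out(\pi)$.
\end{thm}

In the spherical case we write $M=\Gamma\backslash S^3$, with
$\Gamma\subset\SU(2)$ acting linearly on $\bC^2$. If $\Gamma$ is cyclic, we
take it to be diagonal. Put $\Omega=dz_1\wedge dz_2$, and $\theta_Z=i_Z\Omega$
for any holomorphic vector field $Z$ on~$\bC^2$. We need the fields
\[ Z_{n,a,c}=(az_1+cz_2^n)\,\partial_{z_1}+(1-a)z_2\,\partial_{z_2},\qquad
n\geq 1,\;\; 0<\re a<1,\;\; c\in\bC .\]

\begin{thm}[{\cite{gego95}, \cite[Thm.~2.2]{gego02}, \cite[Section~4]{gego16}}]
\label{thm:old-s}
{\rm (a)} If $\Gamma$ is non-abelian, $\M(M)$ is a point. If $\Gamma$ is cyclic
of order $m\geq 1$, then as a set $\M(M)=\M_1\sqcup\M_2$, where
\[ \M_1=\{0<\re a<1\}/(a\sim 1-a),\qquad
   \M_2=\{n\geq 1\co n\equiv -1\bmod m\}.\]
The class $[a]\in\M_1$ is represented by $\theta_Z|_{S^3}$ with $Z=Z_{1,a,0}$,
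and $n\in\M_2$ by $\theta_Z|_{S^3}$ with $Z=Z_{n,a,c}$, $a=n/(n+1)$,
$c=1/(n+1)$.

{\rm (b)} Let $\omega\in\X(S^3)$ belong to a class of either kind, with
parameter~$a$, and orient $S^3$ by~$\omega$. If $d\omega=\gamma\wedge\omega$,
then $\int_{S^3}\gamma\wedge d\gamma=-4\pi^2/(a(1-a))$.
\end{thm}

We also use the known homotopy types of diffeomorphism groups.

\begin{thm}
\label{thm:diff}
{\rm (a)} If $M$ is an aspherical left-quotient, homotopic diffeomorphisms of
$M$ are isotopic {\rm \cite{wald68,scot85,boot91}}, and $\Diff_0(M)$ is
homotopy equivalent to a torus whose dimension is the rank of the centre
of~$\pi$ {\rm \cite{hatc76,hatc83,ivan76,mcso13}}.

{\rm (b)} If $M$ is spherical, with the round metric, then
$\Isom(M)\to\Diff(M)$ is a homotopy equivalence
{\rm \cite{hatc83,hkmr12,bakl23,bakl19}}.
\end{thm}

From infinite-dimensional topology we take the following facts, where ANR
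means metrisable absolute neighbourhood retract and $\ell^2$ is separable
Hilbert space. Open subsets of Fr\'echet spaces and retracts of ANRs are ANRs.
A metrisable space that is locally an ANR is an ANR. A weak homotopy
equivalence between ANRs is a homotopy equivalence~\cite{pala66}. Every
separable infinite-dimensional Fr\'echet space is homeomorphic
to~$\ell^2$~\cite{bepe75}. The product of a complete separable ANR with
$\ell^2$ is an $\ell^2$-manifold~\cite{toru74}, and homotopy equivalent
separable metrisable $\ell^2$-manifolds are homeomorphic~\cite{hend70}.

\section{Spaces of contact circles}

For spherical $M$, write $\X^+(M)$ and $\X^-(M)$ for the spaces of taut contact
circles inducing the standard and the opposite orientation, and $\T^+(M)$ for
the image of $\X^+(M)$ in $\T(M)$. Fix a point $x_0\in M$. Orthonormalising the
pair $(\omega_1,\omega_2)$ at $x_0$ defines a map
\[ \ev\co\Y(M)\longrightarrow\SO(3).\]
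Our main result is the following.

\begin{thm}
\label{thm:main}
{\rm (a)} If $M$ is a left-quotient of $\tSL$ or $\tE$, there is a
homeomorphism
\[ \X(M)\cong\T^{\alg}(M)\times S^1\times\ell^2\]
whose first component is the holonomy class, and under which the rotations
become the rotations of the factor~$S^1$. In particular,
$\C(M)\cong\T^{\alg}(M)\times\ell^2$, and the bijections of
Theorem~\ref{thm:old-a}\,{\rm (c)} are homeomorphisms for the quotients of the
$C^{\infty}$-topology.

{\rm (b)} If $M$ is a left-quotient of $\SU(2)$, then
\[ \X^+(M)\cong\SO(3)\times\ell^2,\]
and $\ev\co\X^+(M)\to\SO(3)$ is a homotopy equivalence. The space $\X^-(M)$ is
homeomorphic to $\X^+(M)$ for $M=S^3,\bR P^3$, and empty otherwise.
\end{thm}

The components of $\T^{\alg}(M)$ are open cells (see
Section~\ref{section:asph}). So in case~(a) each component of $\X(M)$ is
homeomorphic to $S^1\times\ell^2$, and each component of $\C(M)$ to~$\ell^2$.

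Theorem~\ref{thm:old-a} has no spherical counterpart in~\cite{gego02}, because
a conformal class need not contain a Cartan structure. We obtain one by using
holomorphic vector fields in place of representations.

\begin{defn}
Let $\V$ be the space of holomorphic vector fields $Z$ on $\bC^2$ of
divergence~$1$ such that $Z(0)=0$, the eigenvalues of $DZ(0)$ have positive
real part, the flow $\phi^Z_t$ of $\dot z=Z(z)$ exists for all real~$t$, and
every orbit tends to $0$ as $t\to-\infty$. Let $\bG$ be the group of
holomorphic automorphisms of $\bC^2$ preserving $0$ and~$\Omega$. Write
$\V^{\Gamma}$ for the $\Gamma$-invariant part of~$\V$, and $\bG^{\Gamma}$,
$\bG_{\Gamma}$ for the centraliser and the normaliser of $\Gamma$ in~$\bG$.
\end{defn}

\begin{thm}
\label{thm:sph}
For $M=\Gamma\backslash S^3$ there are homeomorphisms
\[ \T^+(M)\cong\bG^{\Gamma}\backslash\V^{\Gamma},\qquad
   \M(M)\cong\bG_{\Gamma}\backslash\V^{\Gamma}.\]
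If $\Gamma$ is non-abelian, $\T(M)$ is a point. If $\Gamma$ is cyclic, let
$\varepsilon\co\M(M)\to\M_1$ be the identity on $\M_1$ and send $n\in\M_2$ to
$[n/(n+1)]$. Then $U\subset\M(M)$ is open if and only if $\varepsilon(U)$ is
open in the usual topology of $\M_1$ and $U$ contains every $n\in\M_2$ with
$\varepsilon(n)\in U$.
\end{thm}

The last theorem says that none of the topology found in
Theorem~\ref{thm:main} is lost when tautness is dropped.

\begin{thm}
\label{thm:retract}
For every left-quotient $M$ there is a continuous retraction
$\Y(M)\to\X(M)$. In particular, two taut contact circles, or two continuous
families of them, are homotopic through contact circles if and only if they are
homotopic through taut contact circles.
\end{thm}

A complete invariant for the homotopy class in the aspherical case is given in
Proposition~\ref{prop:comp}. We do not determine the homotopy type of $\Y(M)$
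itself.

These statements relate to earlier work as follows. In~\cite{gego02} the
deformation spaces are topologised by means of their finite-dimensional
descriptions, and this topology is not compared with the one coming from the
forms. The sequel~\cite{gego12} counts the components of the moduli space for
the geometry $\tSL$, and~\cite{gego16} recovers the spherical moduli from the
common kernel foliation. The degeneration of $n\in\M_2$ to $\varepsilon(n)$ is
the jump homotopy of~\cite[Section~6]{gego95}; Theorem~\ref{thm:sph} adds the
complete list of open sets. For torus bundles, the loop of contact structures
given by the standard contact circle was shown to have infinite order
in~\cite{gego04}. From that paper we borrow two devices, passage to a finite
cover and evaluation at a point. Theorem~\ref{thm:retract} depends on results
about contact structures due to Giroux, Kanda, Giroux--Massot and
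Barthelm\'e--Mann, stated in Section~\ref{section:retract}. For circle bundles,
the isotopy classification of the contact structures involved goes back
to~\cite{giro01}.

The model for Theorem~\ref{thm:main}\,(a) is the description by Earle and
Eells~\cite{eaee69} of the space of complex structures on a surface; a result
in the same spirit for Anosov flows is in~\cite{gush26}. Beyond
Theorem~\ref{thm:diff}, what is needed in our setting is that normal forms can
be chosen continuously in~$\omega$. In the aspherical case we get this from a
scalar elliptic equation (Proposition~\ref{prop:cont}), which applies whether
or not the common kernel foliation has closed leaves. In the spherical case,
where the normal form jumps at the resonances, we recover the coordinates of
$\bC^2$ from elliptic systems with kernels of constant dimension
(Proposition~\ref{prop:section}). The latter result is an equivariant, volume
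preserving relative of Haefliger's versal deformations of transversely
holomorphic flows on spheres~\cite{haef85}.

\begin{rem}
{\rm For non-abelian $\Gamma$, the table in \cite[Thm.~6.2]{gego02} expresses
$|\T(M)|$ through the order $|\Lambda|$ of the mapping class group, which can
be found in~\cite{mccu02}. In the arXiv version the entry for $D^*_{8n+8}$
should be $|\Lambda|/2$. Indeed, in the binary dihedral group generated by the
quaternions $x=i$ and $y=e^{j\pi/k}$, conjugation by $e^{j\pi/2k}$ fixes $y$ and
sends $x$ to $yx$. This automorphism is outer for all~$k$, since the conjugates
of $x$ in the group are the elements $y^{2l}x$.}
\end{rem}

Part (a) of Theorem~\ref{thm:main} is proved in Sections \ref{section:Cartan}
and~\ref{section:asph}, part~(b) and Theorem~\ref{thm:sph} in
Section~\ref{section:s}, and Theorem~\ref{thm:retract} in
Section~\ref{section:retract}.

\section{Cartan structures and holonomy}
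\label{section:Cartan}

The aim of this section is to exhibit $\X(M)$, for aspherical~$M$, as a trivial
bundle over the Weil space. The first lemma holds for all three geometries.

\begin{lem}
\label{lem:frame}
For $\omega\in\X(M)$ there are a unique real function $f$ and a unique real
$1$-form $\beta$ with
\[ d\omega=(f+i)\,\beta\wedge\omega .\]
They depend continuously on~$\omega$, and $(\omega_1,\omega_2,\beta)$ is a
coframe.
\end{lem}

\noindent {\em Proof.}
Fix a Riemannian metric and let $V$ be the complex vector field dual to
$\oom/|\omega|^2$, so that $\omega(V)=1$. Contracting $\omega\wedge d\omega=0$
with $V$ gives $d\omega=\gamma\wedge\omega$ with $\gamma=-i_Vd\omega$. This
equation determines $\gamma$ up to adding a multiple of~$\omega$. Since
$\omega_1\wedge d\omega_1=\im\gamma\wedge\omega_1\wedge\omega_2$, there is a
unique vector field $E_3$ in $\ker\omega_1\cap\ker\omega_2$ with
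$\im\gamma(E_3)=1$. We are forced to set $f=\re\gamma(E_3)$. The imaginary part
of $\gamma/(f+i)$ vanishes on~$E_3$, so it equals $\im(c\omega)$ for a unique
complex function~$c$. Then $\beta=\gamma/(f+i)-c\omega$ is the only possible
choice, and $\beta(E_3)=1$. Each step is a smooth pointwise operation on
$(\omega,d\omega)$.\hfill $\Box$

\vspace{2mm}

Write $(E_1,E_2,E_3)$ for the dual frame. We have $L_{E_3}\omega=(f+i)\omega$,
so the time~$s$ flow of $E_3$ pulls $\omega$ back to a positive multiple of
$e^{is}\omega$. Hence rotations may be omitted from the definitions of $\T(M)$
and $\M(M)$. For a $K$-Cartan structure, $f=0$ and $\beta=\omega_3$.

For the rest of this section $M$ is aspherical.

\begin{prop}
\label{prop:cont}
The function $v$ for which $e^v\omega\in\K$ depends continuously on
$\omega\in\X(M)$. Hence $\X(M)\cong\K\times C^{\infty}(M)$, compatibly with
rotations.
\end{prop}

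\noindent {\em Proof.}
Let $\omega_3$ be the third form of $e^v\omega$. Then
$dv+(f+i)\beta-i\omega_3$ is a complex multiple of~$\omega$. Taking real and
imaginary parts we find
\[ E_3v=-f,\qquad \omega_3=\beta+(E_2v)\,\omega_1-(E_1v)\,\omega_2 .\]
Evaluate $d\omega_3=Ke^{2v}\omega_1\wedge\omega_2$ on $(E_1,E_2)$, using
$d\omega(E_1,E_2)=0$, and add the equation $E_3^2v=-E_3f$. The result is
\[ Lv+Ke^{2v}=\kappa,\qquad L=E_1^2+E_2^2+E_3^2,\quad
   \kappa=d\beta(E_1,E_2)-E_3f .\]
The operator $L$ is elliptic without zeroth order term. Both $L$ and $\kappa$
depend continuously on~$\omega$. Let $\omega^j\to\omega$ in $\X(M)$, with
corresponding $v^j,L^j,\kappa^j$. We must show that $v^j\to v$.

\vspace{2mm}

(i) $K=-1$: Fix $\delta>0$. The functions
$L^j(v+\delta)-e^{2(v+\delta)}-\kappa^j$ converge uniformly to
$e^{2v}(1-e^{2\delta})$, so they are negative for large~$j$. For such~$j$,
\[ L^j(v^j-v-\delta)>e^{2v^j}-e^{2(v+\delta)} .\]
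At a maximum of $v^j-v-\delta$ the left-hand side is non-positive, so
$v^j<v+\delta$ everywhere. In the same way $v^j>v-\delta$ for large~$j$. Thus
$v^j\to v$ uniformly. Now $L^jv^j$ is uniformly bounded. The $L^p$-estimates
bound $v^j$ in $C^{1,1/2}$, and then the Schauder estimates bound it in
every~$C^k$. Hence $v^j\to v$ in~$C^{\infty}$.

\vspace{2mm}

(ii) $K=0$: By the strong maximum principle, the kernel of $L$ consists of the
constants. So in each Sobolev norm we have $\|w\|_{k+2}\leq C_k\|Lw\|_k$ for
functions $w$ of mean zero with respect to a fixed measure. For large~$j$ the
same estimate holds for~$L^j$, with constant $2C_k$. Since
$L^j(v^j-v)=\kappa^j-L^jv\to0$, there are constants $c^j$ with $v^j-c^j\to v$
in~$C^{\infty}$. The normalisation of the volume forces $c^j\to0$.\hfill $\Box$

\vspace{2mm}

Let $\D$ be the group of diffeomorphisms of $\tM$ that commute with~$\pi$, and
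$\D_*$ the stabiliser of a lift $\tx$ of~$x_0$. We may regard $\D_*$ as the
group of diffeomorphisms of $(M,x_0)$ acting trivially on $\pi_1(M,x_0)$. It is
a separable metrisable Fr\'echet manifold.

\begin{lem}
\label{lem:contr}
The group $\D_*$ is contractible, and $\D$ acts transitively on~$\tM$.
\end{lem}

\noindent {\em Proof.}
As $M$ is aspherical, a diffeomorphism lifts to $\D$ exactly if it is homotopic
to the identity. By Theorem~\ref{thm:diff}\,(a) we get a covering
$\D\to\Diff_0(M)$. Its kernel is the centre $Z(\pi)\cong\bZ^k$.

Each element of $Z(\pi)$ is joined to the identity by a path in~$\D$. For
$M=T^3$ use translations of~$\bR^3$. In all other cases, the image of $\Gamma$
in $\PSL_2\bR$ or $\mathrm{E}_2$ has trivial centraliser. So $Z(\pi)$ lies in
the centre of~$\G$, and we can use right translations by $\exp(se_3)$.

Thus $\D$ is connected, and $\pi_1(\Diff_0(M))\cong\bZ^k\to Z(\pi)$ is
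surjective, hence bijective. So $\D$ is the universal cover of $\Diff_0(M)$,
which is contractible. Evaluation at $\tx$ is a fibre bundle
$\D\to\tM\cong\bR^3$ with fibre~$\D_*$, by isotopy extension. The lemma
follows.\hfill $\Box$

\vspace{2mm}

For $\omega\in\K$ let $F_{\omega}$ be the diffeomorphism of
Theorem~\ref{thm:old-a}\,(b) with $F_{\omega}(\tx)=1$. Its holonomy is
$\hol(\omega)\co u\mapsto F_{\omega}(u\tx)$.

\begin{prop}
\label{prop:hol}
The map $\hol\co\K\to\R$ is a trivial principal $\D_*$-bundle.
\end{prop}

\noindent {\em Proof.}
(i) Along a path $c$ starting at~$\tx$, the curve $g=F_{\omega}\circ c$ solves
$\dot g=\sum_j\omega_j(\dot c)\,e_j(g)$. Applying this to straight segments in
$\tM\cong\bR^3$, we see that $F_{\omega}$ and $\hol(\omega)$ depend
continuously on~$\omega$.

The group $\D_*$ acts on $\K$ by pull-back, and
$F_{\varphi^*\omega}=F_{\omega}\circ\varphi$. If $\hol(\omega)=\hol(\omega')$,
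then $\varphi=F_{\omega}^{-1}\circ F_{\omega'}$ is the unique element of $\D_*$
with $\varphi^*\omega=\omega'$, and it depends continuously on
$(\omega,\omega')$. The map $\hol$ is surjective: each $\rho\in\R$ admits an
equivariant diffeomorphism $\tM\to\G$, and after composition with an element of
$\D$ this sends $\tx$ to~$1$.

\vspace{2mm}

(ii) Local sections come from the classical deformation argument for
holonomies, cf.~\cite{weil60}. Let $\rho_0=\hol(\omega)$. Choose a smooth,
compactly supported $\chi\geq0$ on $\tM$ with $\sum_u\chi(u^{-1}x)=1$ for
all~$x$ and $\chi(\tx)=1$. Give $\G$ a left-invariant metric. For $\rho$ near
$\rho_0$, let $F^{\rho}(x)$ be the Riemannian centre of mass~\cite{karc77} of
the points
\[ \rho(u)F_{\omega}(u^{-1}x),\quad u\in\pi,\quad
   \mbox{with weights }\chi(u^{-1}x).\]
For $x$ in a relatively compact open set that maps onto~$M$, only finitely many
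$u$ are involved, and all these points are close to $F_{\omega}(x)$. Replacing
$x$ by $u'x$ translates the weighted points by $\rho(u')$. So $F^{\rho}$ is
defined and smooth on~$\tM$. It is $\rho$-equivariant, depends continuously
on~$\rho$, sends $\tx$ to~$1$, and equals $F_{\omega}$ for $\rho=\rho_0$.

For $\rho$ near $\rho_0$ it is therefore a local diffeomorphism. The pulled-back
metric descends to $M$ and is thus complete. Hence $F^{\rho}$ is a covering,
and so a diffeomorphism. Then $\rho\mapsto(F^{\rho})^*\alpha$ is a local section
of~$\hol$.

\vspace{2mm}

By (i) and (ii), $\hol$ is a principal bundle. Its base is metrisable and its
fibre is contractible, so it has a global section~\cite{dold63}.\hfill $\Box$

\section{$\tSL$- and $\tE$-geometry}
\label{section:asph}

We recall the description of the Weil spaces from
\cite[Sections 4 and~5]{gego02}.

For $\G=\tSL$, the manifold $M$ is Seifert fibred over a hyperbolic orbifold,
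say of genus $g$ with $n$ cone points. The class $h$ of a regular fibre
generates the centre of~$\pi$. The space $\R$ is a covering of the Weil space
of $\pi/\langle h\rangle$ in $\PSL_2\bR$, which has two components. There is an
integer $r\geq1$, depending only on~$M$, such that $\rho(h)=\exp(2\pi re_3)$
over one of them and $\rho(h)=\exp(-2\pi re_3)$ over the other. The components
of $\T^{\alg}(M)$ are cells of dimension $6g-6+2n$.

For $\G=\tE=\bC\rtimes\bR$, the manifold $M$ is a torus bundle with monodromy
of order $k\in\{1,2,3,4,6\}$. The rotational part $\pi\to\bR$ of $\rho\in\R$ is
a homomorphism with values in $(2\pi/k)\bZ$. Its kernel is a copy of $\bZ^2$
that $\rho$ maps to a lattice in~$\bC$. The part of $\T^{\alg}(M)$ with a given
rotational part is $(\bC\setminus\bR)\times\bC$ for $k=1$, it is
$\bC\setminus\bR$ for $k=2$, and a point for $k\geq3$. The coordinate in
$\bC\setminus\bR$ is the ratio of two generators of the lattice.

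\vspace{2mm}

\noindent {\em Proof of Theorem}~\ref{thm:main}\,(a).
Conjugation gives an action on $\R$ of the group $H$, where $H=\PSL_2\bR$ for
$\G=\tSL$, $H=\mathrm{E}_2$ for $k\geq2$, and $H=S^1$ for $k=1$ (in which case
translations act trivially). There is a continuous $H$-equivariant map
$\nu\co\R\to H$:
\begin{itemize}
\item For $\tSL$, fix $u,u'\in\pi$ whose images in $\pi/\langle h\rangle$ have
infinite order and do not commute. Then $\rho(u),\rho(u')$ act on the
hyperbolic plane as hyperbolic isometries without common fixed points at
infinity. Project the attracting fixed point of $\rho(u')$ orthogonally to the
oriented axis of $\rho(u)$, and let $\nu(\rho)$ be the unit tangent vector of
the axis at that point.
\item For $\tE$, choose $u\neq1$ in the kernel of the rotational part,
depending only on that part. If $k=1$, let $\nu(\rho)$ be the direction of the
translation $\rho(u)$. If $k\geq2$, attach this direction to the centre of the
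rotation $\rho(b)$, where $b\in\pi$ is a fixed element mapping to a generator
for the base circle.
\end{itemize}
Here $\PSL_2\bR$ and $\mathrm{E}_2$ are identified with the unit tangent
bundles of the respective planes. It follows that
$\R\cong H\times\nu^{-1}(1)$ equivariantly, with
$\nu^{-1}(1)\cong\T^{\alg}(M)$.

Let $S^1\subset H$ be the image of $\exp(\bR e_3)$. Multiplication is a
homeomorphism $S^1\times B\to H$ for a subgroup $B$ that is trivial or
homeomorphic to~$\bR^2$. Right translation by $\exp(se_3)$ pulls $\alpha$ back
to $e^{is}\alpha$, so
\[ \hol(e^{is}\omega)=\exp(-se_3)\,\hol(\omega)\,\exp(se_3).\]
Hence $(e^{is},\omega)\mapsto e^{is}\omega$ is a homeomorphism from
$S^1\times\hol^{-1}(B\times\nu^{-1}(1))$ onto~$\K$. With Propositions
\ref{prop:cont} and~\ref{prop:hol} we get
\[ \X(M)\cong\T^{\alg}(M)\times S^1\times
   \bigl(B\times\D_*\times C^{\infty}(M)\bigr).\]
The last factor is a contractible $\ell^2$-manifold, hence homeomorphic
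to~$\ell^2$. Finally, the projection onto $\T^{\alg}(M)$ is continuous and
open, so the bijections it induces are homeomorphisms.\hfill $\Box$

\vspace{2mm}

To label the components of $\X(M)$ we use the translation number
$\rot\co\G\to\bR$, normalised by $\rot(\exp se_3)=s/2\pi$. On $\tE$ this is a
multiple of the rotational part, and on $\tSL$ it is Poincar\'e's translation
number for the action on the universal cover of the circle at infinity. It is
continuous and conjugation invariant. It satisfies $\rot(g^m)=m\,\rot(g)$, and
$\rot(gz)=\rot(g)+\rot(z)$ for central~$z$. For $\omega\in\X(M)$ put
\[ \tau_{\omega}=\rot\circ\rho\co\pi\longrightarrow{\mathbb Q},\]
where $\rho$ is the holonomy of the element of $\K$ conformal to~$\omega$. The
values are rational because all rotations in the image of $\rho(\pi)$ in
$\PSL_2\bR$ or $\mathrm{E}_2$ have finite order. Passing from $\omega$ to $\oom$
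composes $\rho$ with the automorphism
$(e_1,e_2,e_3)\mapsto(e_1,-e_2,-e_3)$ of~$\G$. Hence
$\tau_{\oom}=-\tau_{\omega}$.

\begin{prop}
\label{prop:comp}
Two taut contact circles $\omega,\omega'$ on an aspherical $M$ lie in the same
component of $\X(M)$ if and only if they induce the same orientation and
$\tau_{\omega}=\tau_{\omega'}$.
\end{prop}

\noindent {\em Proof.}
Both invariants are locally constant, the second because it is continuous and
rational. For the converse, recall that the components of $\X(M)$ correspond to
those of $\R$ and of $\T^{\alg}(M)$.

For $\tSL$, the equality $\tau_{\omega}(h)=\tau_{\omega'}(h)$ shows that the
holonomies $\rho,\rho'$ lie over the same component of the Weil space in
$\PSL_2\bR$. By lifting a path we may assume that they have the same
projection. Then $\rho'(u)=\rho(u)z(u)$ with $z(u)$ central. Since
$\rot(z(u))=0$, we have $\rho'=\rho$.

For $\tE$, the function $\tau_{\omega}$ fixes the rotational part. This leaves
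one component if $k\geq3$, and two if $k\leq2$. In the latter case, composing
$F_{\omega}$ with the reflection $(z,\theta)\mapsto(\overline{z},\theta)$ of
$\tE$ exchanges the two components and reverses the induced orientation
of~$M$.\hfill $\Box$

\section{$\SU(2)$-geometry}
\label{section:s}

Let $M=\Gamma\backslash S^3$, and identify $\X(M)$ with the $\Gamma$-invariant
part of $\X(S^3)$. We shall construct a space $\PP$ that fibres over both
$\X(M)$ and~$\V^{\Gamma}$.

Let $\N_1$ be the set of linear vector fields in~$\V$, and for $n\geq2$ let
$\N_n$ be the set of all $Z_{n,a,c}$. We have $\N_n\subset\V$, since along the
flow of $Z_{n,a,c}$ the functions $z_1,z_2,z_2^n$ satisfy a linear system with
eigenvalues $a$, $1-a$, $n(1-a)$. Put $Z_*(z)=z/2$.

\begin{defn}
A {\bf model} is a pair $(Z,F)$, where $Z\in\V$ and
$F\co S^3\to\bC^2\setminus\{0\}$ is an immersion transverse to the real flow
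of~$Z$. We call it a model of the form $F^*\theta_Z$, and we set
$\widehat{F}(x,t)=\phi^Z_t(F(x))$.
\end{defn}

The group $\bG$ acts continuously on models by $g(Z,F)=(g_*Z,g\circ F)$,
without changing $F^*\theta_Z$.

\begin{lem}
\label{lem:model}
{\rm (a)} Each $Z\in\V^{\Gamma}$ belongs to a model $(Z,F)$ in which $F$
commutes with~$\Gamma$.

{\rm (b)} For any model, $\omega=F^*\theta_Z$ is a taut contact circle, and
$\widehat{F}$ is a diffeomorphism $S^3\times\bR\to\bC^2\setminus\{0\}$ with
$\widehat{F}^*\theta_Z=e^t\omega$.

{\rm (c)} Two models of the same form differ by a unique $g\in\bG$, which
depends continuously on the two models.

{\rm (d)} Each $\omega\in\X(S^3)$ has a model whose vector field is one of
those in Theorem~\ref{thm:old-s}\,{\rm (a)}.
\end{lem}

\noindent {\em Proof.}
(a) The Hermitian form $Q(z)=\int_{-\infty}^0|e^{tDZ(0)}z|^2\,dt$ is
$\Gamma$-invariant, and its derivative along the flow of $Z$ is
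$|z|^2+O(|z|^3)$. So all small level sets of $Q$ are transverse to the flow.
Parametrise one of them, $\Sigma$, radially.

(b) Take $\Sigma$ as in~(a), for the trivial group. Every non-zero orbit comes
from the origin, leaves the interior of~$\Sigma$, and cannot re-enter it. So
the flow identifies $\bC^2\setminus\{0\}$ with $\Sigma\times\bR$. The
projection of $F$ to $\Sigma$ is a local diffeomorphism of $3$-spheres, hence a
diffeomorphism, and so is~$\widehat{F}$. From $d\theta_Z=\Omega$ and
$\theta_Z(Z)=0$ we get $\widehat{F}^*\theta_Z=e^t\omega$. Moreover,
\[ \theta_Z\wedge d\theta_Z=0,\qquad
   2\,\re(\overline{\theta}_Z\wedge d\theta_Z)=
   i_{Z+\overline{Z}}(\Omega\wedge\overline{\Omega}).\]
Hence $F^*\theta_Z$ is a taut contact circle precisely when $F$ is a transverse
immersion.

(c) The only candidate is $g=\widehat{F}'\circ\widehat{F}^{-1}$. It pulls back
$\theta_{Z'}$ to~$\theta_Z$, so it preserves~$\Omega$. The kernel of $\Omega$ is
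the antiholomorphic tangent bundle, so $g$ is holomorphic. By Hartogs' theorem
$g$ and $g^{-1}$ extend to mutually inverse maps of~$\bC^2$, which must fix the
origin. Clearly $g_*Z=Z'$. On compact subsets of $\bC^2\setminus\{0\}$ the map
$g$ depends continuously on the models, and the maximum principle extends this
across the origin.

(d) By Theorem~\ref{thm:old-s}\,(a) and the comment on rotations after
Lemma~\ref{lem:frame}, we can write $\omega=e^v\varphi^*(\theta_Z|_{S^3})$ with
$\varphi\in\Diff(S^3)$. Take $F(x)=\phi^Z_{v(x)}(\varphi(x))$.\hfill $\Box$

\vspace{2mm}

By (c), the unordered pair $\{a,b\}$ of eigenvalues of $DZ(0)$ depends only
on~$\omega$. We have $a+b=1$, and $ab$ is continuous in $\omega$ by
Theorem~\ref{thm:old-s}\,(b) and Lemma~\ref{lem:frame}. Hence $\{a,b\}$ depends
continuously on~$\omega$.

Next we read off holomorphic functions from $\omega$ alone. In the notation of
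Lemma~\ref{lem:frame}, consider the complex vector fields
\[ W=E_1+iE_2,\qquad A=(f+i)^{-1}E_3\]
on~$S^3$. For a monic polynomial $P$ of degree~$d$, set
\[ V(\omega,P)=\{\eta\in C^{\infty}(S^3,\bC)\co P(A)\eta=0,\;\;
   WA^j\eta=0\mbox{ for }0\leq j<d\}.\]

\begin{lem}
\label{lem:kernel}
{\rm (a)} Let $(Z,F)$ be a model of~$\omega$. Then $A(H\circ F)=(ZH)\circ F$ for
every entire function~$H$, and $H\mapsto H\circ F$ is an isomorphism from the
space of entire solutions of $P(Z)H=0$ onto $V(\omega,P)$.

{\rm (b)} Let $P_{\omega}$ be monic of degree $d$ and depend continuously on
$\omega$ in a subset of $\X(S^3)$ on which $\dim V(\omega,P_{\omega})$ is
constant. Let $\Pi_{\omega}$ be the orthogonal projection onto
$V(\omega,P_{\omega})$ in $L^2$ of the round sphere. Then, for each fixed~$\eta$,
the map $\omega\mapsto\Pi_{\omega}\eta\in C^{\infty}(S^3,\bC)$ is continuous.
\end{lem}

\noindent {\em Proof.}
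(a) The kernel of $\widehat{F}^*\Omega=e^t(dt+(f+i)\beta)\wedge\omega$ is
spanned by $W$ and $\partial_t-A$. So $H$ is holomorphic on
$\bC^2\setminus\{0\}$ if and only if $\widehat{H}=H\circ\widehat{F}$ satisfies
\[ W\widehat{H}=0,\qquad \partial_t\widehat{H}=A\widehat{H}.\]
In that case $\partial_t\widehat{H}=(ZH)\circ\widehat{F}$. This gives the
formula and shows that the map takes values in $V(\omega,P)$. It is injective,
because an entire function vanishing on a real hypersurface is zero. Given
$\eta\in V(\omega,P)$, the functions $A^j\eta$ span a finite-dimensional
$A$-invariant space annihilated by~$W$. So $\widehat{H}(\cdot,t)=\exp(tA)\eta$
defines a holomorphic function $H$ with $P(Z)H=0$, which is entire by Hartogs'
theorem.

(b) This is the usual argument for kernels of constant dimension,
cf.~\cite{kosp60}. The map
$\eta\mapsto{\mathbf y}=(\eta,A\eta,\ldots,A^{d-1}\eta)$ identifies
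$V(\omega,P)$ with the kernel of
\[ {\mathbf y}\longmapsto(W{\mathbf y},\,A{\mathbf y}-C_P{\mathbf y}),\]
where $C_P$ is the companion matrix. This first order operator has injective
principal symbol, since no non-zero real covector annihilates both $W$ and~$A$.
Its coefficients are continuous in~$\omega$. If $\omega^j\to\omega$, then
$L^2$-orthonormal bases of the kernels for $\omega^j$ are bounded in every
Sobolev norm, by the elliptic estimates. So each subsequence has a further
subsequence along which they converge in $C^{\infty}$ to an orthonormal system
in the kernel for~$\omega$. By the assumption on dimensions, this is a basis.
The first components are bases of the $V(\omega^j,P_{\omega^j})$ converging to
a basis of $V(\omega,P_{\omega})$, and the claim follows.\hfill $\Box$

\vspace{2mm}

Let $\PP$ be the space of models $(Z,F)$ such that $Z\in\V^{\Gamma}$ and
\[ F\circ u=\vartheta(u)\circ F\quad\mbox{for all }u\in\Gamma,\]
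where $\vartheta$ is some automorphism of~$\Gamma$. This $\vartheta$ is locally
constant on~$\PP$. We have continuous maps
\[ \X(M)\stackrel{p}{\longleftarrow}\PP\stackrel{q}{\longrightarrow}\V^{\Gamma},
\qquad p(Z,F)=F^*\theta_Z,\quad q(Z,F)=Z.\]

\begin{prop}
\label{prop:section}
Every $\omega^0\in\X(M)$ has a neighbourhood over which $p$ has a continuous
section $\omega\mapsto(Z_{\omega},F_{\omega})$ with $Z_{\omega}\in\N_n$. Here
$n$ is the ratio of the eigenvalues of $\omega^0$ if, in a suitable order, this
is an integer $\geq2$, and $n=1$ otherwise. If $n\geq2$, the group $\Gamma$ is
cyclic.
\end{prop}

\noindent {\em Proof.}
(i) {\em The function spaces for $n=1$.} The condition
$a/b,b/a\notin\{2,3,\ldots\}$ is open. So by Lemma~\ref{lem:model}\,(d) each
$\omega$ near $\omega^0$ has a model $(Z,F)$ with $Z$ linear. On homogeneous
polynomials of degree~$k$, the eigenvalues of $Z$ are $ja+lb$ with $j+l=k$.
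They differ from $a$ and $b$ unless $k=1$. So the entire solutions of
$(Z-a)(Z-b)H=0$ are exactly the linear functions. With $F=(F_1,F_2)$,
Lemma~\ref{lem:kernel}\,(a) gives
\[ V^1_{\omega}=V^2_{\omega}:=V(\omega,(x-a)(x-b))=\langle F_1,F_2\rangle .\]

\vspace{2mm}

(ii) {\em The function spaces for $n\geq2$.} Near $\omega^0$ we can label the
eigenvalues continuously so that $|a/b-n|<1/2$. By Lemma~\ref{lem:model}\,(d),
each such $\omega$ has a model with $Z=Z_{n,a,c}$ for some~$c$. Put
\[ V^1_{\omega}=V(\omega,(x-a)(x-nb)),\qquad V^2_{\omega}=V(\omega,x-b).\]
The term $cz_2^n\partial_{z_1}$ raises degrees. So if $P(Z)H=0$, the lowest
homogeneous part of $H$ involves only monomials $z_1^jz_2^l$ with $P(ja+lb)=0$.
The inequality $|a/b-n|<1/2$ implies that $ja+lb=b$ only for $(j,l)=(0,1)$, and
$ja+lb\in\{a,nb\}$ only for $(j,l)=(1,0),(0,n)$. The corresponding monomials
are themselves solutions, because
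\[ (Z-b)z_2=0,\qquad (Z-a)z_1=cz_2^n,\qquad (Z-nb)z_2^n=0.\]
Subtracting them from a given solution leaves a solution whose Taylor series
does not contain them, and this must vanish. Hence
\[ V^1_{\omega}=\langle F_1,F_2^n\rangle,\qquad
   V^2_{\omega}=\langle F_2\rangle .\]

\vspace{2mm}

(iii) {\em A point of $\PP$ over $\omega^0$.} In both cases the spaces
$V^j_{\omega}$ have constant dimension. They are $\Gamma$-invariant, since they
are defined in terms of~$\omega$. Let $(Z^0,F^0)$ be a model of $\omega^0$ as
above. If $n\geq2$, the line spanned by $(F^0_2)^n$ is invariant. Applying a map
$(z_1,z_2)\mapsto(z_1+\lambda z_2^n,z_2)$, which preserves~$\N_n$, we may assume
that $F^0_1$ spans an invariant complement. So in both cases
$F^0\circ u=\vartheta(u)\circ F^0$ for a homomorphism
$\vartheta\co\Gamma\to\GL_2\bC$, which is diagonal if $n\geq2$. It is injective
because $F^0$ is.

We use the following observation twice.
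\begin{itemize}
\item[$(*)$] If $(Z,F)$ is a model of a $\Gamma$-invariant form and
$F\circ u=\vartheta(u)\circ F$ with $\vartheta(u)$ linear, then
$\vartheta(u)\in\SL_2\bC$ and $\vartheta(u)_*Z=Z$.
\end{itemize}
Indeed, $(Z,F)$ and $(Z,F\circ u)$ are models of the same form. The element of
$\bG$ relating them agrees with $\vartheta(u)$ on the image of~$F$, hence
everywhere.

If $n\geq2$, it follows that $\Gamma$ is cyclic. Then
$\vartheta(\Gamma)=\Gamma$, as both are diagonal subgroups of $\SL_2\bC$ of the
same order. If $n=1$, we arrange $\vartheta(\Gamma)=\Gamma$ by applying an
element of $\SL_2\bC$ to the model. This is possible because isomorphic finite
subgroups of $\SL_2\bC$ are conjugate, cf.~\cite[Thm.~2.6.7]{wolf84}. Now
$(Z^0,F^0)\in\PP$.

\vspace{2mm}

(iv) {\em The section.} Let $\Pi^j_{\omega}$ be the orthogonal projection onto
$V^j_{\omega}$, and set
\[ F'=(F'_1,F'_2)=(\Pi^1_{\omega}F^0_1,\,\Pi^2_{\omega}F^0_2).\]
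By Lemma~\ref{lem:kernel}\,(b) this is continuous in~$\omega$, and it equals
$F^0$ at~$\omega^0$. The projections commute with~$\Gamma$. They coincide if
$n=1$, and $\vartheta$ is diagonal otherwise. Hence
$F'\circ u=\vartheta(u)\circ F'$.

Near $\omega^0$ the functions $F'_1,F'_2$, together with $(F'_2)^n$ if
$n\geq2$, remain linearly independent. So if $(Z,F)$ is the model of $\omega$
from (i) or~(ii), we have $F'=g\circ F$, where $g\in\GL_2\bC$ for $n=1$, and
\[ g(z_1,z_2)=(\lambda_1z_1+\lambda z_2^n,\lambda_2z_2),\qquad
   \lambda_1\lambda_2\neq0,\]
for $n\geq2$. Then $Z'=g_*Z$ lies in~$\N_n$, and $(Z',F')$ is a model of
$\delta\omega$, where $\delta$ is the constant Jacobian determinant of~$g$.

No continuity is claimed for $(Z,F)$ or~$g$. However,
Lemma~\ref{lem:kernel}\,(a) gives $AF'=Z'\circ F'$. By the linear independence
just noted, this equation determines the coefficients of $Z'$ as continuous
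functions of~$\omega$. Then $(F')^*\theta_{Z'}=\delta\omega$ shows that $\delta$
is continuous too, with value $1$ at~$\omega^0$. Let
$(Z_{\omega},F_{\omega})$ be the image of $(Z',F')$ under
$z\mapsto\delta^{-1/2}z$. This is a model of~$\omega$, and it lies in $\PP$
by~$(*)$.\hfill $\Box$

\vspace{2mm}

Write $\D_{\Gamma}$, $O_{\Gamma}$ and $N$ for the normalisers of $\Gamma$ in
$\Diff(S^3)$, $\mathrm{O}(4)$ and $\SU(2)$, respectively.

\begin{prop}
\label{prop:bundles}
{\rm (a)} The map $p$ is a principal $\bG_{\Gamma}$-bundle, and $N$ is a
deformation retract of~$\bG_{\Gamma}$.

{\rm (b)} The map $q$ is a fibre bundle with fibre
$\D_{\Gamma}\times C^{\infty}(M)$, and $\V^{\Gamma}$ is contractible.
\end{prop}

\noindent {\em Proof.}
(a) For $(Z,F)\in\PP$, the map $\widehat{F}$ conjugates the group $\Gamma$
acting on $S^3\times\bR$ to the group $\Gamma$ acting on~$\bC^2$. So two points
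in a fibre of $p$ differ by an element of~$\bG_{\Gamma}$. The first claim now
follows from Lemma~\ref{lem:model}\,(c) and Proposition~\ref{prop:section}.

The rescaling $g_s(z)=g(sz)/s$, with $g_0=Dg(0)$, deforms $\bG_{\Gamma}$ onto
the normaliser of $\Gamma$ in $\SL_2\bC$. Let $g=US$ be the polar decomposition
of an element of that normaliser. As $gug^{-1}$ is unitary for $u\in\Gamma$, the
matrix $S^2=g^*g$ commutes with~$\Gamma$. So $US^s$, $s\in[0,1]$, completes the
deformation onto~$N$.

(b) Given $Z^0\in\V^{\Gamma}$, choose $F^0$ as in Lemma~\ref{lem:model}\,(a).
For $Z\in\V^{\Gamma}$ near $Z^0$, the pair $(Z,F^0)$ is still a model. By
Lemma~\ref{lem:model}\,(b) and its proof, the points of $q^{-1}(Z)$ are given
exactly once by
\begin{equation}
\label{eqn:fibre}
F(x)=\phi^Z_{v(x)}\bigl(F^0(\varphi(x))\bigr),\qquad
(\varphi,v)\in\D_{\Gamma}\times C^{\infty}(M).
\end{equation}
The diffeomorphism $(x,t)\mapsto\phi^Z_t(F^0(x))$ and its inverse depend
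continuously on~$Z$, so this is a local trivialisation. To contract
$\V^{\Gamma}$, first deform $Z$ to its linear part through the fields
$Z(sz)/s$, which for $s>0$ are conjugate to~$Z$. Then interpolate linearly
with~$Z_*$.\hfill $\Box$

\vspace{2mm}

\noindent {\em Proof of Theorem}~\ref{thm:main}\,(b).
(i) The groups $O_{\Gamma}$ and $\D_{\Gamma}$ are coverings of $\Isom(M)$ and
$\Diff(M)$ with kernel~$\Gamma$. So $O_{\Gamma}\to\D_{\Gamma}$ is a weak
homotopy equivalence by Theorem~\ref{thm:diff}\,(b). By
Proposition~\ref{prop:bundles}\,(b), the same holds for
\[ O_{\Gamma}\longrightarrow\PP,\qquad R\longmapsto(Z_*,R|_{S^3}).\]
This map is equivariant with respect to $N\subset\bG_{\Gamma}$. Comparing the
homotopy sequences of the two principal bundles, we conclude from
Proposition~\ref{prop:bundles}\,(a) that
\[ N\backslash O_{\Gamma}\longrightarrow\X(M),\qquad
   [R]\longmapsto R^*\theta_{Z_*}|_{S^3},\]
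is a weak homotopy equivalence.

Identify $S^3$ with $\SU(2)$, so that the linear action becomes left
multiplication. Then $O_{\Gamma}\cap\SO(4)$ consists of the maps $x\mapsto gxg'$
with $g\in N$ and $g'\in\SU(2)$. Its quotient by $N$ is
$\SU(2)/\{\pm1\}=\SO(3)$. The real and imaginary parts of
$\theta_{Z_*}|_{S^3}$ are orthogonal left-invariant forms of equal length, and
right translations act on them through the coadjoint representation. So $\ev$
maps this copy of $\SO(3)$ homeomorphically onto $\SO(3)$. Hence
$\ev\co\X^+(M)\to\SO(3)$ is a weak homotopy equivalence.

An orientation reversing isometry of $S^3$ conjugates left multiplications to
right multiplications. It therefore normalises $\Gamma$ if and only if
$\Gamma\subset\{\pm1\}$. This gives the statement about $\X^-(M)$.

\vspace{2mm}

(ii) The set $\N_n\cap\V^{\Gamma}$ is open in a finite-dimensional affine
space. So $\PP_n=q^{-1}(\N_n\cap\V^{\Gamma})$ is a disjoint union of open
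subsets of Fr\'echet spaces, one for each~$\vartheta$. By
Proposition~\ref{prop:section}, every point of $\X(M)$ has an open
neighbourhood $U$ that is homeomorphic to a retract of $\PP_n\cap p^{-1}(U)$.
Hence $\X(M)$ is an ANR, and $\ev$ is a homotopy equivalence on $\X^+(M)$.

Fix a positive volume form $\mu$ on~$M$. The equations $\omega\wedge d\omega=0$
and $\omega_1\wedge d\omega_1=\mu$ define a closed subset $\X_{\mu}$ of the
Fr\'echet space of complex $1$-forms. Conformal scaling gives
$\X^+(M)\cong\X_{\mu}\times C^{\infty}(M)$. So $\X_{\mu}$ is a complete
separable ANR, and $\X^+(M)$ is an $\ell^2$-manifold. Being homotopy equivalent
to $\SO(3)\times\ell^2$, it is homeomorphic to it.\hfill $\Box$

\vspace{2mm}

\noindent {\em Proof of Theorem}~\ref{thm:sph}.
(i) Changing a model as in~(\ref{eqn:fibre}) replaces the form $\omega$ by
$e^v\varphi^*\omega$. So the maps $\PP\to\M(M)$ and
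$\PP\to\bG_{\Gamma}\backslash\V^{\Gamma}$ have the same fibres. Both are
quotient maps by Proposition~\ref{prop:bundles}. This gives the second
homeomorphism.

For the first, let $\PP^0\subset\PP$ be the open and closed subset on which
$\vartheta=\mathrm{id}$ and $F^*\theta_Z\in\X^+(M)$. It maps onto
$\V^{\Gamma}$, since the models in Lemma~\ref{lem:model}\,(a) induce the
standard orientation. It maps onto $\X^+(M)$ by path lifting, since that space
is path-connected. The fibres of $p|_{\PP^0}$ are the orbits of~$\bG^{\Gamma}$.
Two points in a fibre of $q|_{\PP^0}$ differ by a pair $(\varphi,v)$ with
$\varphi$ in the group $\D^{\Gamma}$ of orientation preserving diffeomorphisms
commuting with~$\Gamma$.

The subgroup $\D^{\Gamma}$ is open and closed in~$\D_{\Gamma}$. It meets
$O_{\Gamma}$ in the group of maps $x\mapsto gxg'$ with $g$ in the centraliser of
$\Gamma$ in $\SU(2)$. That centraliser is $\SU(2)$, a circle, or $\{\pm1\}$, and
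in each case the intersection is connected. Since $O_{\Gamma}\to\D_{\Gamma}$ is
bijective on components, $\D^{\Gamma}$ is the identity component
of~$\D_{\Gamma}$. Its image in $\Diff(M)$ is thus $\Diff_0(M)$. As before we
obtain $\T^+(M)\cong\bG^{\Gamma}\backslash\V^{\Gamma}$.

\vspace{2mm}

(ii) Let $\Gamma$ be non-abelian. By Proposition~\ref{prop:section}, each
$Z\in\V^{\Gamma}$ is $\bG_{\Gamma}$-equivalent to an invariant linear field,
which equals $Z_*$ by Schur's lemma. If $Z=g_*Z_*$ with $g\in\bG_{\Gamma}$, then
$g\circ Dg(0)^{-1}$ lies in $\bG^{\Gamma}$ and also sends $Z_*$ to~$Z$. So
$\T(M)=\T^+(M)$ is a point.

\vspace{2mm}

(iii) Let $\Gamma$ be cyclic. The fields $Z_{1,a,0}$, and the fields
$Z_{n,a,c}$ with $n\in\M_2$, are $\Gamma$-invariant. They give continuous
families in $\M(M)$ on which $\varepsilon$ takes the value~$[a]$. Every point
lies in such a family, so $\varepsilon$ is an open map. For $a=n/(n+1)$, the
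fields $Z_{n,a,c}$ with $c\neq0$ are conjugate under diagonal matrices in
$\SL_2\bC$. They all represent~$n$, whereas $c=0$ gives $\varepsilon(n)$. So an
open set containing $\varepsilon(n)$ contains~$n$. The two conditions are
therefore necessary.

Conversely, a set $U$ satisfying them is obtained from
$\varepsilon^{-1}(\varepsilon(U))$ by removing some of the points
$\varepsilon(n)$. The map $\varepsilon$ is continuous, because the eigenvalues
are, and the points $\varepsilon(n)$ do not accumulate in~$\M_1$. So it suffices
to show that each $\varepsilon(n)$ is a closed point of $\M(M)$.

Let $\omega^0$ be a limit of forms representing $\varepsilon(n)$. Its
eigenvalues are $n/(n+1)$ and $1/(n+1)$, so Proposition~\ref{prop:section} gives
a section near $\omega^0$ with $Z_{\omega}\in\N_n$. A form $\omega$ near
$\omega^0$ represents $\varepsilon(n)$ if and only if
$Z_{\omega}=Z_{n,n/(n+1),0}$; for $n=1$ this uses that a diagonalisable matrix
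with a double eigenvalue is scalar. This is a closed condition, so $\omega^0$
represents $\varepsilon(n)$.\hfill $\Box$

\section{Homotopies through arbitrary contact circles}
\label{section:retract}

It remains to prove Theorem~\ref{thm:retract}. Write $\Xi(M)$ for the space of
cooriented contact structures on~$M$. On $T^3=\bR^3/\bZ^3$ consider the
$0$-Cartan structures
\[ \omega^{(n)}=e^{2\pi inz}(dx+i\,dy),\qquad n\geq1,\]
and put $\xi_n=\ker\re\omega^{(n)}$. Note that
$\tau_{\omega^{(n)}}=n[dz]\in H^1(T^3;\bZ)$. We quote three results from
contact topology.

\begin{thm}
\label{thm:contact}
{\rm (a) (Giroux--Massot~\cite{gima17}; for $T^3$ see also~\cite{gekl14})} Let
$S$ be a closed oriented surface of genus $\geq1$. Let $M'\to ST^*S$ be an
$r$-fold fibrewise covering of circle bundles, and $\xi$ the pull-back of the
canonical contact structure. Then $\pi_1(\Xi(M'),\xi)$ is infinite cyclic. It is
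generated by the loop obtained by turning the fibres of $M'$ through $1/r$ of a
full turn.

{\rm (b) (Giroux~\cite{giro94,giro99}, Kanda~\cite{kand97})} If a
diffeomorphism of $T^3$ sends $\xi_n$ to~$\xi_{n'}$, then $n=n'$, and it
preserves the class $[dz]$ up to sign.

{\rm (c) (Barthelm\'e--Mann~\cite{bama24})} If two contact forms on a closed
$3$-manifold have Anosov Reeb flows and isotopic kernels, then some
homeomorphism isotopic to the identity maps the unoriented orbits of one flow to
those of the other.
\end{thm}

\begin{prop}
\label{prop:isotopy}
Let $M$ be aspherical and $\omega,\omega'\in\X(M)$. The contact structures
$\ker\omega_1$ and $\ker\omega_1'$ are isotopic if and only if $\omega'$ lies in
the component of $\omega$ or of $\oom$ in $\X(M)$.
\end{prop}

\noindent {\em Proof.}
The `if' part is Gray stability. Conversely, isotopic contact structures induce
the same orientation. By Proposition~\ref{prop:comp} we need only show
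$\tau_{\omega'}=\pm\tau_{\omega}$. We may assume $\omega,\omega'\in\K$.

\vspace{2mm}

(i) $\tSL$: Since $d\alpha_1=\alpha_2\wedge\alpha_3$, the Reeb flow of
$\omega_1$ is right translation by the hyperbolic subgroup $\exp(te_1)$. This is
an Anosov flow. An element $u\in\pi$ is represented by a non-zero multiple of a
closed orbit if and only if $\rho(u)$ is conjugate to some $\exp(te_1)$,
$t\neq0$. As $\rho(\pi)$ contains no parabolic elements, this means that
$u\neq1$ and $\tau_{\omega}(u)=0$. By Theorem~\ref{thm:contact}\,(c), the
functions $\tau_{\omega}$ and $\tau_{\omega'}$ have the same zeros.

Given $u\in\pi$, choose integers $m\neq0$ and $l$ with
\[ \tau_{\omega}(u^mh^l)=m\tau_{\omega}(u)+l\tau_{\omega}(h)=0.\]
The same equation then holds for~$\omega'$. So
$\tau_{\omega}/\tau_{\omega}(h)=\tau_{\omega'}/\tau_{\omega'}(h)$, and both
denominators equal~$\pm r$.

\vspace{2mm}

(ii) $\tE$: The homomorphism $\tau_{\omega}$ is determined by its restriction to
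a subgroup of finite index, so we may assume $M=T^3$. Then $\tau_{\omega}$ is a
non-zero integral class. It can be written as $n\psi^*[dz]$ with $n\geq1$ and
$\psi\in\GL_3\bZ$ of either determinant. By Proposition~\ref{prop:comp} we can
choose $\psi$ such that $\omega$ lies in the component of $\psi^*\omega^{(n)}$.
Choose $n',\psi'$ for $\omega'$ in the same way. Then $\psi^*\xi_n$ is isotopic
to $(\psi')^*\xi_{n'}$, and Theorem~\ref{thm:contact}\,(b) gives
$n'(\psi')^*[dz]=\pm n\psi^*[dz]$.\hfill $\Box$

\vspace{2mm}

\noindent {\em Proof of Theorem}~\ref{thm:retract}.
The space $\Y(M)$ is open in a Fr\'echet space, so its components are open and
path-connected. Those disjoint from $\X(M)$ may be mapped to any point. Let $Y$
be a component containing some $\omega\in\X(M)$, and put $X=Y\cap\X(M)$. We
claim that there is a map from $Y$ to $S^1$ or $\SO(3)$ whose restriction to $X$
is a homotopy equivalence.

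Granting this, compose it with a homotopy inverse of that restriction. We get a
map $Y\to X$ whose restriction to $X$ is homotopic to the identity. Since $X$ is
an ANR and closed in~$Y$, Borsuk's homotopy extension theorem turns it into a
retraction.

\vspace{2mm}

(i) Let $M$ be spherical. All elements of $Y$ induce the same orientation. By
Theorem~\ref{thm:main}\,(b), $X$ is one of the connected spaces $\X^{\pm}(M)$,
and $\ev$ is the required map.

\vspace{2mm}

(ii) Let $M$ be aspherical. Choose a finite cover $M'$ of $M$ that is either
$T^3$ or a circle bundle over a hyperbolic surface~$S$. Define
$\sigma\co Y\to\Xi(M')$ by lifting to $M'$ and taking the kernel of the real
part.

In the hyperbolic case, the holonomy of $\omega$ exhibits $M'$ as a fibrewise
covering of $ST^*S$, and $\sigma(\omega)$ is the pull-back of the canonical
contact structure. In the flat case, the lift of $\omega$ is homotopic in
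$\X(T^3)$ to some $\psi^*\omega^{(n)}$, for which the same is true with
$S=T^2$. In these models the rotations $e^{is}$, $s\in[0,2\pi]$, are effected by
the flow of~$e_3$, which turns the fibres of $ST^*S$ exactly once. By
Theorem~\ref{thm:contact}\,(a), the component of $\Xi(M')$ containing
$\sigma(Y)$ has infinite cyclic fundamental group, generated by the loop
$\sigma(e^{is}\omega)$.

Let $c\in H^1(Y;\bZ)$ be the pull-back of the dual generator. It takes the value
$1$ on the loop $e^{is}\omega$. As $Y$ is path-connected, it takes the value $1$
on the loop $e^{is}\omega'$ for every $\omega'\in Y$. If $\oom$ were in~$Y$, the
identity $\sigma(e^{is}\oom)=\sigma(e^{-is}\omega)$ would give the value~$-1$.
So $\oom\notin Y$.

By Gray stability and Proposition~\ref{prop:isotopy}, it follows that $X$ is the
component of $\omega$ in $\X(M)$. By Theorem~\ref{thm:main}\,(a), the inclusion
of the circle $\{e^{is}\omega\}$ in $X$ is a homotopy equivalence. Hence a map
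$Y\to S^1$ representing $c$ has the required property.\hfill $\Box$

\end{document}
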